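\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bA}{\mathbf{A}_0}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of the time delay formula for the Dirac equation.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Naumkin and Weder that the time delay
for the Dirac equation, defined by sojourn times in large balls, exists and
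equals the Eisenbud--Wigner time delay. An exact identity expresses the time
that a free Dirac particle spends in a ball after $t=0$ through the free
Schr\"odinger group. The asymptotics for large radius then follows by dominated
convergence, and no oscillatory integral has to be estimated. The proof applies
to states in the weighted Sobolev space $\cH^1_2$, which contains the spaces
$\cH_2^{3/2+\varepsilon}$ of the original theorem.
\end{abstract}

\section{Introduction.}

Let $p=-i\nabla$ and let
\[
H_0=\alpha\cdot p+m\beta,\qquad m>0,
\]
be the free Dirac operator in $L^2=L^2(\R^3;\C^4)$. The matrices
$\alpha_1,\alpha_2,\alpha_3,\beta$ are Hermitian, anticommute, and have square
one, so that $H_0^2=|p|^2+m^2$ (see \cite{Th}). Let $H$ be any self-adjoint
operator in $L^2$, for instance $H_0+\mathbf V$ with a matrix potential
$\mathbf V$, for which the wave operators
$W_\pm=\text{s-}\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist and are complete.
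Then $\bS=W_+^*W_-$ is unitary, commutes with $H_0$, and satisfies
$W_+\bS=W_-$.

Denote by $\chi_R$ the characteristic function of the ball $\{|x|\le R\}$. The
sojourn times of a state $f$ in this ball, under the free and the perturbed
dynamics, are
\[
\cT_{0,R}(f):=\int_{\R}\|\chi_Re^{-itH_0}f\|^2dt,\qquad
\cT_R(f):=\int_{\R}\|\chi_Re^{-itH}f\|^2dt .
\]
The \emph{time delay} of the incoming state $f$ is
\begin{equation}\label{delay}
\delta\cT(f):=\lim_{R\to\infty}\big(\cT_R(W_-f)-\cT_{0,R}(f)\big).
\end{equation}
One has to show that this limit exists and to express it through $\bS$.

For the Schr\"odinger equation this was done by Amrein and Cibils \cite{AC};
see G\'erard and Tiedra de Aldecoa \cite{GT} for regions other than balls.
Scalar Hamiltonians $h(p)$ were treated by Tiedra de Aldecoa \cite{Ti}, and
abstract ones by Richard and Tiedra de Aldecoa \cite{RT1,RT2}. In these works
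the energy of the state lies in a compact set away from the thresholds. The
general results of \cite{Ti,RT1,RT2} also require a smooth cutoff in place of
$\chi_R$ (see \cite[Remark 3.4]{Ti}), and the Dirac operator is covered in
\cite[Section 7.3]{RT1} with the Newton--Wigner position operator in place of
$x$. The limit \eqref{delay} itself was obtained by Naumkin and Weder
\cite[Theorem 1.1]{NW}, with no restriction on the energy. Their proof, the only
one that we know, rests on a long sequence of estimates for singular oscillatory
integrals that contain the Fourier transform of $\chi_R$
\cite[Lemmas 3.3--3.7]{NW}. Our purpose is to prove their theorem without such
estimates.

We need some notation. The scalar products $(\cdot,\cdot)$ of $L^2$ spaces and
$\langle\cdot,\cdot\rangle$ of $\C^4$ are antilinear in the first argument, and
$\hat f$ is the unitary Fourier transform of $f$. With
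$\langle x\rangle=(1+|x|^2)^{1/2}$, the space $\cH^\sigma_n$ consists of the $f$
for which $\langle x\rangle^nf$ is in the Sobolev space $\cH^\sigma$, and
$L^2_n:=\cH^0_n$. We put
\[
\bP_\pm:=\frac12\Big(1\pm\frac{H_0}{|H_0|}\Big),\qquad f_\pm:=\bP_\pm f,\qquad
\bA:=\frac12\Big(\frac{p}{|p|^2}\cdot x+x\cdot\frac{p}{|p|^2}\Big).
\]
For $E\in\Sigma:=(-\infty,-m)\cup(m,\infty)$, we write $\Gamma_0(E)f$ for the
component of $f$ at energy $E$ and $S(E)$ for the scattering matrix. Both are
defined in Section \ref{BN}, where the meaning of expressions containing $\bA$
is also made precise. For an open set $O\subset\Sigma$, let $\Phi(O)$ be the set
of $f\in\cH^1_2$ whose spectral support with respect to $H_0$ is contained in
$O$.

\begin{theorem}\label{main}
Suppose that $f,\bS f\in\cH^1_2$ and that
\begin{equation}\label{L1}
\int_{-\infty}^0\|(W_--e^{itH}e^{-itH_0})f\|\,dt
+\int_0^\infty\|(W_+-e^{itH}e^{-itH_0})\bS f\|\,dt<\infty .
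\end{equation}
Then the limit \eqref{delay} exists, and
\begin{equation}\label{T}
\delta\cT(f)=(f,\bT f),\qquad
\bT:=|H_0|\,\bS^*\big(\bP_-[\bA,\bS]\bP_--\bP_+[\bA,\bS]\bP_+\big).
\end{equation}
If $S(E)$ is strongly continuously differentiable on an open set
$O\subset\Sigma$, then on all of $\Phi(O)$ the operator $\bT$ acts in the
spectral representation of $H_0$ as the Eisenbud--Wigner operator
\[
T(E):=-iS(E)^*\frac{d}{dE}S(E).
\]
In particular, if the state $f$ above belongs to $\Phi(O)$, then
\begin{equation}\label{EW}
\delta\cT(f)=\int_O\big(\Gamma_0(E)f,\,T(E)\Gamma_0(E)f\big)\,dE .
\end{equation}
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{NW} makes the stronger assumption
$f,\bS f\in\cH_2^{3/2+\varepsilon}$, $\varepsilon>0$. In its statement the first
factor of $\bT$ is printed as $H_0$, which would reverse the sign of $\bT$ at
negative energies. This is a misprint: formulas (4.5)--(4.7) of \cite{NW} give
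$|H_0|$, and $|H_0|$ is the factor that agrees with \eqref{EW}.
\end{remark}

Let us describe the proof. A standard argument (Proposition \ref{reduction})
reduces the problem to the behaviour, as $R\to\infty$, of
\[
I(R;f):=\int_0^\infty\|\chi_Re^{-itH_0}f\|^2dt .
\]
Two energies $\lambda,\mu$ contribute to the integrand with the phase
$t(\lambda-\mu)$. The substitution $t=s(\lambda+\mu)/2$ turns this phase into
$s(\lambda^2-\mu^2)/2$, and $H_0^2/2$ is, up to a constant, the free
Schr\"odinger operator. This gives an exact formula for $I(R;f)$ in terms of the
Schr\"odinger group, which includes the interference between positive and
negative energies (Lemma \ref{identity}). The Schr\"odinger group is explicit,
and the asymptotics follows from it by dominated convergence
(Lemma \ref{schr}). Besides this we use only Fourier inversion, Plancherel's
theorem, Hardy's inequality and Green's formula.

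We have not seen Lemma \ref{identity} elsewhere, but it has two precedents. For
integrals over the whole time axis, different dispersion relations are related
by the comparison principle of Ruzhansky and Sugimoto \cite{RS}. A rescaling of
time that depends on two momenta $p,q$ is used in \cite{NW}, where it leads to
the phase $t(|p|-|q|)$. Lemma \ref{schr} follows the method of \cite{AC}, based
on the Alsholm--Kato formula \cite{AK}, in the form given in
\cite[Appendix]{GT}. What we add there is the bound \eqref{dom}, which needs no
restriction on the energy.

Section \ref{BN} collects elementary facts about $H_0$, $\bS$ and $\bA$. The
asymptotics of $I(R;f)$ is proved in Section \ref{AS}, and Theorem \ref{main} is
deduced from it in Section \ref{TD}.

\section{Basic notions.}\label{BN}

We use $p$ also for the Fourier variable, and we write $k=|p|$. In momentum
space $\bP_\pm$ is multiplication by
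\[
P_\pm(p)=\tfrac12\big(1\pm(k^2+m^2)^{-1/2}(\alpha\cdot p+m\beta)\big),
\]
a smooth function with bounded derivatives. For $n=1,2$ the norm of $\cH^1_n$ is
equivalent to $\sum_{|\gamma|\le n}\|\langle p\rangle\partial^\gamma\hat f\|$.
Hence $\bP_\pm$ are bounded on $\cH^1_n$, and $H_0$, $|H_0|$ are bounded from
$\cH^1_n$ to $L^2_n$. Hardy's inequality, applied to $\hat f$, reads
\begin{equation}\label{hardy}
\|k^{-1}f\|\le2\,\||x|f\|,\qquad f\in L^2_1 .
\end{equation}
The set $\cD:=\{f:\hat f\in C_0^\infty(\R^3\setminus\{0\};\C^4)\}$ is dense in
$\cH^1_1$, and so also in $\cH^1$ and in $L^2_1$. Indeed, if
$\hat f\in C_0^\infty(\R^3;\C^4)$ is cut off smoothly in a ball of radius
$\delta$ about $0$, it changes by $O(\delta^{1/2})$ in $\cH^1$.

For $\pm E>m$ put $\nu=\sqrt{E^2-m^2}$, and let $P(E)$ be the projection in
$L^2(\mathbb S^2;\C^4)$ given by multiplication by $P_\pm(\nu\omega)$. Since
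$|\nu^2d\nu/dE|=|E|\nu$, the formula
\begin{equation}\label{gamma}
(\Gamma_0(E)f)(\omega):=\sqrt{|E|\nu}\;\widehat{f_\pm}(\nu\omega),
\qquad\pm E>m,\quad\omega\in\mathbb S^2,
\end{equation}
defines a unitary map of $L^2$ onto
$\int_\Sigma^\oplus\operatorname{Ran}P(E)\,dE$ that turns $H_0$ into
multiplication by $E$. The scattering matrix is defined by
$\Gamma_0(E)\bS f=S(E)\Gamma_0(E)f$ and is unitary on $\operatorname{Ran}P(E)$.
To differentiate it, we extend it by zero to $L^2(\mathbb S^2;\C^4)$, so that
$S(E)^*S(E)=P(E)$. (Extending it by the identity instead does not change
\eqref{EW}, because $P(E)$ is smooth and $PP'P=0$.)

In momentum space,
\begin{equation}\label{A}
\widehat{\bA f}=i\Big(\frac1k\,\partial_k+\frac1{2k^2}\Big)\hat f .
\end{equation}
This function need not be square integrable near $p=0$, even if $f$ is a
Schwartz function. We therefore regard it as an element of
$L^2_{\rm loc}(\R^3\setminus\{0\})$. The operators $\bS$, $\bS^*$, $\bP_\pm$ and
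$H_0$ commute with functions of $k$, so they act on this space as well, and
\eqref{gamma} still makes sense on it. This defines $\bT f$. We write
$(g,h)=\int\langle\hat g,\hat h\rangle dp$ whenever the integral converges
absolutely. By \eqref{hardy}, $(g,\bA f)=(k^{-1}g,k\bA f)$ is a bounded form on
$L^2_1$. An integration by parts gives, first on $\cD$ and then by continuity,
\begin{equation}\label{Asym}
(g,\bA f)=\frac i2\int_{\R^3}\big(\langle\hat g,\partial_k\hat f\rangle
-\langle\partial_k\hat g,\hat f\rangle\big)\frac{dp}{k},\qquad f,g\in L^2_1 .
\end{equation}

\section{Asymptotics for $I(R;f)$.}\label{AS}

Let $V_s:=e^{-is|p|^2/2}=e^{-is(H_0^2-m^2)/2}$ be the free Schr\"odinger group,
and put
\[
J_R^\pm(g,f):=\int_{\pm s>0}(V_sg,\chi_RV_sf)\,ds .
\]
We start by checking that all the sojourn times are finite.

\begin{lemma}\label{finite}
For each $R>0$ the forms $J^\pm_R$ are bounded on $L^2_1$, and
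$\cT_{0,R}(f)\le C_R\|f\|_{\cH^1}^2$ for $f\in\cH^1$.
\end{lemma}

\begin{proof}
Let $M_\tau:=e^{i\tau|x|^2/2}$, and let $\Pi_r$ be the projection onto the
momenta $|p|\le r$. Expanding the square in the kernel
$(2\pi is)^{-3/2}e^{i|x-y|^2/2s}$ of $V_s$ gives
$(V_sf)(x)=(is)^{-3/2}e^{i|x|^2/2s}\widehat{M_{1/s}f}(x/s)$, and hence the
Alsholm--Kato formula
\begin{equation}\label{AK}
(V_sg,\chi_RV_sf)=(M_{1/s}g,\Pi_{R/|s|}M_{1/s}f),\qquad s\neq0 .
\end{equation}
By \eqref{hardy},
\begin{equation}\label{low}
\|\Pi_rM_\tau f\|\le2r\,\||x|f\|,\qquad r>0,\quad\tau\in\R .
\end{equation}
Thus $\|\chi_RV_sf\|\le\min\{\|f\|,\,2R\||x|f\|/|s|\}$, which proves the first
claim.

Next let $f\in\cD$ and fix $x\in\R^3$. Fourier inversion in polar coordinates
shows that, for every continuous function $\phi$,
\begin{equation}\label{a}
(\phi(H_0)f)(x)=\int_\R\phi(E)a(E)\,dE,\qquad
a(E):=\frac{\sqrt{|E|\nu}}{(2\pi)^{3/2}}\int_{\mathbb S^2}
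e^{i\nu\omega\cdot x}(\Gamma_0(E)f)(\omega)\,d\omega ,
\end{equation}
where $a:=0$ on $[-m,m]$. We have $a\in C_0^\infty(\R;\C^4)$ and
$|a(E)|\le C|E|\,\|\Gamma_0(E)f\|$, with $C$ independent of $x$. By Plancherel's
theorem,
\[
\int_\R|(e^{-itH_0}f)(x)|^2dt=2\pi\int_\R|a(E)|^2dE\le C\|H_0f\|^2 .
\]
Integrate over $|x|\le R$, and pass from $\cD$ to $\cH^1$ by Fatou's lemma.
\end{proof}

\begin{theorem}\label{asym}
Let $f\in\cH^1_2$. Then, as $R\to\infty$,
\begin{equation}\label{expansion}
I(R;f)=R\,(|H_0|f,k^{-1}f)-\re\,(H_0f,\bA f)+o(1).
\end{equation}
\end{theorem}

\begin{proof}
We have $f,f_-\in\cH^1_2$ and $H_0f,H_0f_-\in L^2_2$. Insert the expansion of
Lemma \ref{schr} below into the identity of Lemma \ref{identity} below. The
constant terms of $J_R^+(H_0f_-,f_-)$ and $J_R^-(H_0f_-,f_-)$ cancel. The
coefficient of $R$ is
$(H_0f,k^{-1}f)-2(H_0f_-,k^{-1}f_-)=(|H_0|f,k^{-1}f)$.
\end{proof}

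It remains to prove the two lemmas. The first is the exact identity.

\begin{lemma}\label{identity}
For $f\in\cH^1_1$ and $R>0$,
\[
I(R;f)=\re\big[J_R^+(H_0f,f)-J_R^+(H_0f_-,f_-)-J_R^-(H_0f_-,f_-)\big].
\]
\end{lemma}

\begin{proof}
By Lemma \ref{finite} both sides are continuous on $\cH^1_1$, so we may take
$f\in\cD$. Fix $x$, let $a$ be as in \eqref{a}, and consider its Wigner function
\[
w(t,E):=\int_\R e^{it\eta}\big\langle a(E+\tfrac\eta2),a(E-\tfrac\eta2)
\big\rangle\,d\eta .
\]
This is a Schwartz function on $\R^2$, and $\int_\R w(t,E)\,dt=2\pi|a(E)|^2$.
Using \eqref{a} and the variables $E=(\lambda+\mu)/2$, $\eta=\lambda-\mu$, we
find at the point $x$
\begin{align*}
|e^{-itH_0}f|^2&=\iint e^{it(\lambda-\mu)}
\langle a(\lambda),a(\mu)\rangle\,d\lambda\,d\mu=\int_\R w(t,E)\,dE,\\
\re\langle V_sH_0f,V_sf\rangle&=\iint\frac{\lambda+\mu}2\,
e^{is(\lambda^2-\mu^2)/2}\langle a(\lambda),a(\mu)\rangle\,d\lambda\,d\mu
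=\int_\R E\,w(Es,E)\,dE .
\end{align*}
Integrate the second line over $s>0$. Fubini's theorem applies, since
$\iint|E\,w(Es,E)|\,ds\,dE=\iint|w|\,dt\,dE$. For $E>0$ the substitution $t=Es$
gives $\int_0^\infty E\,w(Es,E)\,ds=\int_0^\infty w(t,E)\,dt$. For $E<0$ it
gives
\[
\int_0^\infty E\,w(Es,E)\,ds=-\int_{-\infty}^0w(t,E)\,dt
=\int_0^\infty w(t,E)\,dt-2\pi|a(E)|^2 .
\]
Therefore
\begin{equation}\label{half}
\re\int_0^\infty\langle V_sH_0f,V_sf\rangle\,ds
=\int_0^\infty|e^{-itH_0}f|^2dt-2\pi\int_{-\infty}^0|a(E)|^2dE .
\end{equation}
If $f$ is replaced by $f_-$, then $a(E)$ is unchanged for $E<0$, while $a$ and
$w$ vanish for $E>0$. The same substitution, now over all $s\in\R$, gives
\begin{equation}\label{whole}
\re\int_\R\langle V_sH_0f_-,V_sf_-\rangle\,ds
=-2\pi\int_{-\infty}^0|a(E)|^2dE .
\end{equation}
Subtract \eqref{whole} from \eqref{half} and integrate over $|x|\le R$.
\end{proof}

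The second lemma concerns only the Schr\"odinger group.

\begin{lemma}\label{schr}
Let $g\in L^2_2$ and $f\in\cH^1_2$. Then, as $R\to\infty$,
\[
J_R^\pm(g,f)=R\,(g,k^{-1}f)\mp(g,\bA f)+o(1).
\]
\end{lemma}

\begin{proof}
Use \eqref{AK} and substitute $s=\pm R/r$. Since
$(g,k^{-1}f)=\int_0^\infty(g,\Pi_rf)\,r^{-2}dr$, we obtain
\begin{equation}\label{diff}
J_R^\pm(g,f)-R\,(g,k^{-1}f)=\pm\int_0^\infty D\Big(r,\pm\frac rR\Big)\frac{dr}r,
\end{equation}
where, with $N_\tau:=(M_\tau-1)/\tau$,
\begin{equation}\label{D}
D(r,\tau):=\frac{(M_\tau g,\Pi_rM_\tau f)-(g,\Pi_rf)}{\tau}
=(N_\tau g,\Pi_rM_\tau f)+(g,\Pi_rN_\tau f).
\end{equation}
We have $|N_\tau(x)|\le\min\{|x|^2/2,\,2/|\tau|\}$,
$\nabla(N_\tau f)=N_\tau\nabla f+ixM_\tau f$, and $M_\tau=1+\tau N_\tau$. Hence,
with $C$ depending only on $f$ and $g$,
\[
\|N_\tau g\|\le\frac{C}{1+|\tau|},\qquad\|N_\tau f\|_{\cH^1}\le C,\qquad
\|M_\tau f\|_{\cH^1}\le C(1+|\tau|).
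\]
Applying \eqref{low} to $\Pi_rM_\tau f$ and to $\Pi_rg$ gives
$|D(r,\tau)|\le Cr$. As $M_\tau$ is unitary, we may also replace $\Pi_r$ by
$\Pi_r-1$ in \eqref{D}. The inequality
$\|(\Pi_r-1)h\|\le r^{-1}\|h\|_{\cH^1}$, applied to $h=M_\tau f$ and to
$h=N_\tau f$, then gives $|D(r,\tau)|\le C/r$. Thus
\begin{equation}\label{dom}
|D(r,\tau)|\le C\min\{r,r^{-1}\},\qquad r>0,\quad\tau\ne0,
\end{equation}
and dominated convergence applies to \eqref{diff}.

As $\tau\to0$, we have $N_\tau h\to\frac i2|x|^2h$ in $L^2$ for every
$h\in L^2_2$. In momentum space $|x|^2$ is $-\Delta$, and
$\hat f,\hat g\in\cH^2$. So, by Green's formula,
\[
\lim_{\tau\to0}D(r,\tau)
=-\frac i2\int_{|p|\le r}\big(\langle\hat g,\Delta\hat f\rangle
-\langle\Delta\hat g,\hat f\rangle\big)\,dp
=-\frac i2\int_{|p|=r}\big(\langle\hat g,\partial_k\hat f\rangle
-\langle\partial_k\hat g,\hat f\rangle\big)\,d\sigma ,
\]
where $d\sigma$ is the surface measure. By \eqref{Asym}, the integral of this
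limit against $dr/r$ is $-(g,\bA f)$.
\end{proof}

\section{Time delay.}\label{TD}

\subsection{Proof of the first assertion of Theorem \ref{main}.}

The following reduction to the free dynamics is well known (see
\cite[Lemma 4.3]{GT} and \cite[Proposition 4.1]{NW}). We include its proof.

\begin{proposition}\label{reduction}
If $f,\bS f\in\cH^1$ and \eqref{L1} holds, then $\cT_R(W_-f)$ is finite and, as
$R\to\infty$,
\[
\cT_R(W_-f)-\cT_{0,R}(f)=I(R;\bS f)-I(R;f)+o(1).
\]
\end{proposition}

\begin{proof}
Let $u_t=e^{-itH}W_-f$. Let $v_t=e^{-itH_0}f$ for $t<0$ and
$v_t=e^{-itH_0}\bS f$ for $t\ge0$. Since $W_-f=W_+\bS f$, condition \eqref{L1}
says that $\|u_t-v_t\|$ is integrable on $\R$. As $\|u_t\|=\|v_t\|=\|f\|$, the
difference $\|\chi_Ru_t\|^2-\|\chi_Rv_t\|^2$ tends to $0$ as $R\to\infty$, and
its modulus is at most $2\|f\|\,\|u_t-v_t\|$. Its integral over $t\in\R$
therefore tends to $0$. Finally,
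\[
\int_\R\|\chi_Rv_t\|^2dt=\cT_{0,R}(f)-I(R;f)+I(R;\bS f),
\]
and the three terms on the right are finite by Lemma \ref{finite}.
\end{proof}

Apply Theorem \ref{asym} to $f$ and to $\bS f$. The terms linear in $R$ are
equal, because $\bS$ is unitary and commutes with $H_0$. Hence the limit
\eqref{delay} exists, and
\begin{equation}\label{value}
\delta\cT(f)=\re\,(H_0f,\bA f)-\re\,(H_0\bS f,\bA\bS f).
\end{equation}
It remains to write this as $(f,\bT f)$. Since $|H_0|\bP_\pm=\pm H_0\bP_\pm$, the
definition of $\bT$ reads
\begin{equation}\label{Tf}
\bT f=\sum_\pm H_0\bP_\pm\big(\bA f_\pm-\bS^*\bA(\bS f)_\pm\big).
\end{equation}
The functions $k^{-1}H_0f_\pm$, $k\bA f_\pm$ and $k\bA(\bS f)_\pm$ are in $L^2$.
So the integral $(f,\bT f)$ converges absolutely, and
\[
(f,\bT f)=b(f)-b(\bS f),\qquad b(f):=\sum_\pm(H_0f_\pm,\bA f_\pm).
\]
From \eqref{Asym} and $k^{-1}\partial_k(k^2+m^2)^{1/2}=(k^2+m^2)^{-1/2}$ we get
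\[
(|H_0|u,\bA v)-\overline{(|H_0|v,\bA u)}=-i\,(u,|H_0|^{-1}v),
\qquad u,v\in\cH^1_1 .
\]
The choice $u=f_+$, $v=f_-$ shows that $(H_0f_+,\bA f_-)+(H_0f_-,\bA f_+)$ has
real part zero. The choice $u=v=f_\pm$ shows that
$\im\,(H_0f_\pm,\bA f_\pm)=-\frac12(f_\pm,H_0^{-1}f_\pm)$. Consequently
\[
b(f)=\re\,(H_0f,\bA f)-\tfrac i2(f,H_0^{-1}f),
\]
and likewise for $\bS f$. The last term is the same for $f$ and $\bS f$, so
\eqref{value} is exactly \eqref{T}.

\subsection{Proof of the second assertion of Theorem \ref{main}.}

Let $f\in\Phi(O)$, and put $\varphi(E)=\Gamma_0(E)f$ and
$\psi(E)=\Gamma_0(E)\bS f=S(E)\varphi(E)$. As $\hat f\in\cH^1$, the
$L^2(\mathbb S^2;\C^4)$-valued function $\varphi$ has a locally square
integrable derivative on $\Sigma$. Since $\varphi$ is supported in $O$, the same
is true of $\psi$, and $\psi'=S'\varphi+S\varphi'$ on $O$. Differentiating
\eqref{gamma}, with $d\nu/dE=E/\nu$, and comparing with \eqref{A}, we find
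\[
\Gamma_0(E)H_0\bA f_\pm=i\Big(P(E)\varphi'(E)-\frac{\varphi(E)}{2E}\Big),
\qquad\pm E>m .
\]
The same formula relates $\bS f$ to $\psi$. Insert both into \eqref{Tf} and use
$S^*P=S^*$, $S^*S=P$ and $S^*\psi=\varphi$. For almost every $E\in O$ this gives
\[
\Gamma_0(E)\bT f=i\,(P\varphi'-S^*\psi')=-iS^*S'\varphi=T(E)\Gamma_0(E)f ,
\]
while $\Gamma_0(E)\bT f=0$ almost everywhere outside $O$. Thus $\bT$ is the
Eisenbud--Wigner operator on $\Phi(O)$. If $f$ also satisfies the hypotheses of
the first assertion, writing the integral $(f,\bT f)$ in polar coordinates gives
\eqref{EW}. \qed

\end{document}
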